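\documentclass[10pt,reqno]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ed}{\mathrm{d}}
\newcommand{\sd}{\slashed{\mathrm{d}}}
\newcommand{\sg}{\slashed{g}}
\newcommand{\cg}{\mathring{g}}
\newcommand{\cnabla}{\mathring{\nabla}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\W}{\mathrm{W}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\us}{\underline{s}}
\newcommand{\uh}{\underline{h}}
\newcommand{\uf}{\underline{f}}
\newcommand{\uL}{\underline{L}}
\newcommand{\uN}{\underline{N}}
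\newcommand{\uH}{\underline{\mathcal{H}}}
\newcommand{\udelta}{\underline{\delta}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\ueta}{\underline{\eta}}
\newcommand{\uomega}{\underline{\omega}}
\newcommand{\ualpha}{\underline{\alpha}}
\newcommand{\ubeta}{\underline{\beta}}
\newcommand{\bSigma}{\bar{\Sigma}}
\newcommand{\buL}{\underline{\bar{L}}}
\newcommand{\bL}{\bar{L}}
\newcommand{\buchi}{\underline{\bar{\chi}}}
\newcommand{\bchi}{\bar{\chi}}
\newcommand{\hbuchi}{\underline{\hat{\bar{\chi}}}}
\newcommand{\hbchi}{{\hat{\bar{\chi}}}}
\newcommand{\bta}{\bar{\eta}}
\newcommand{\buomega}{\underline{\bar{\omega}}}
\newcommand{\bubeta}{\underline{\bar{\beta}}}
\newcommand{\bmu}{\bar{\mu}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\grad}{grad}

\title{\textsc{A Short Proof of Global Existence of Constant Mass Aspect Function Foliation in Perturbed Schwarzschild Spacetime}}
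\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Le proved that a nearly spherically symmetric incoming null hypersurface in a vacuum perturbed Schwarzschild spacetime carries a constant mass aspect function foliation which reaches past null infinity, and estimated its geometry. We give a short, self-contained proof of this theorem, with all of its estimates and under slightly weaker hypotheses. In coordinates constant along the null generators, and one derivative below the regularity of the initial leaf, the foliation is an integral curve of a $C^1$ vector field on a Sobolev space. One Gronwall inequality makes this curve global. The estimates, including the missing derivative, then follow one after another.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec 1}

Prescribing the mass aspect function is a way to select a foliation by spheres with unusually regular leaves. The idea is due to Christodoulou and Klainerman \cite{CK93}, who used it on a spacelike slice. On null hypersurfaces it underlies the canonical foliation of Klainerman and Nicol\`o \cite{KN03} \cite{N04}, which Czimek and Graf \cite{CG19} constructed locally at low regularity.

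A second source of interest is the Hawking mass \cite{H68}. Christodoulou \cite{C03} introduced the constant mass aspect function foliation of a null hypersurface, along which the Hawking mass is monotone when the null expansions have the appropriate signs. Sauter \cite{S08} proved its local existence and began to apply it, as well as Hawking's luminosity foliation, to the null Penrose inequality. Near the Schwarzschild spacetime, the luminosity foliation was taken up by Alexakis \cite{A15}, and the constant mass aspect function foliation by Le \cite{L18} \cite{L22} \cite{L23} \cite{L24}. The latter programme needs the foliation to reach null infinity with controlled geometry. This is the main result of \cite{L24} (theorem 8.2 there, refining \cite{L18}), and it is the result that we reprove.

\begin{theorem}[Sketch of main theorem \ref{thm main}]
In a vacuum spacetime close to the Schwarzschild spacetime, take an incoming null hypersurface close to a spherically symmetric one, and a section of it close to the horizon. This section is the initial leaf of a constant mass aspect function foliation which extends to past null infinity. The geometry of the leaves differs from that of the symmetric Schwarzschild foliation by amounts bounded, with explicit weights in the area radius, by the sizes of the three perturbations.
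\end{theorem}

The obstacle in \cite{L24} is a loss of one derivative: a leaf of class $\W^{n+2,p}$ determines a lapse of class $\W^{n+1,p}$ only. It is overcome there by a bootstrap argument on more than twenty norms at once. Since local existence is not available at the regularity of the data, the continuation step also requires regularised hypersurfaces, a uniform existence time and a weak limit. Our proof uses none of these devices. Its steps are as follows.

\begin{enumerate}[label=\alph*.]
\item
We describe the null hypersurface by the characteristics of the eikonal equation (section \ref{sec 3}). Restricting a quantity to a section then amounts to substituting a function into a fixed flow, and is estimated by the chain rule.

\item
We label the generators by $x\in\Sph$ and write a leaf as $\log\lambda=\phi(x)$, where $\lambda$ is a radial coordinate. The foliation equation becomes
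\begin{align*}
\partial_u\phi=\calA[\phi],
\end{align*}
with no transport term. At the level $\W^{n+1,p}$ no derivative is lost and $\calA$ is of class $C^1$ (section \ref{sec 5}). Local existence, uniqueness and continuation are thus given by the Picard--Lindel\"of theorem.

\item
On a symmetric Schwarzschild cone, $A=\calA[\phi]$ has mean $1/r$ and solves $\Delta\log A=\lambda^{-3}+\mathrm{const}$, where $r$ is the area radius. In general the error terms decay at the same rate (section \ref{sec 4}), so that
\begin{align*}
\Vert\ed\calA[\phi]\Vert_{\W^{n,p}}\lesssim r^{-2}\big(\Vert\ed\phi\Vert_{\W^{n,p}}+\text{size of the perturbation}\big).
\end{align*}
As $r^{-2}$ is integrable, Gronwall's inequality gives global existence.

\item
The null structure equations enter only after the foliation has been constructed (section \ref{sec 7}). They give in turn the mass aspect function, the acceleration, the transversal null expansion, and the last derivative of the leaves and of the torsion. No estimate depends on a later one.
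\end{enumerate}

Several ingredients are borrowed. The setting, most of the notation and the two-step change of frame in section \ref{sec 4} are those of \cite{L24}. The estimates for the null hypersurface were first proved, by bootstrap arguments, in \cite{L22} \cite{L24}. Local existence by iterating a lapse operator, on more regular hypersurfaces, is due to Sauter; see \cite[appendix D]{L24}. The gain of regularity for the transversal expansion is the mechanism behind the canonical foliation, and its use for the top derivative of the leaves is taken from \cite{L24}, as are the elliptic equations for the torsion and the acceleration. Coordinates constant along the generators are standard on null hypersurfaces, and serve for the luminosity foliation in \cite{A15}. Using such Lagrangian coordinates to turn an evolution equation into an ordinary differential equation is an idea of Ebin and Marsden \cite{EM70}. Our contribution is the observation that steps a--c settle global existence by themselves, which decouples all the remaining estimates.

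\paragraph{Conventions.}
We fix $1<p<\infty$ and an integer $n$ with $(n-1)p>2$. This means $n\geq2$ if $p>2$ and $n\geq3$ if $p\leq2$, as in \cite{L24}. We scale the Schwarzschild radius to $r_0=1$. Implicit constants and smallness conditions depend only on $n,p$. The round unit metric is $\cg$, its connection is $\cnabla$, and $\Vert\cdot\Vert_k$ is the norm of $\W^{k,p}(\Sph,\cg)$. Tensors on $\Sph\subset\mathbb{R}^3$ are identified with their Cartesian components. The sign $\equiv$ denotes equality up to a constant on the sphere. The elementary facts on Sobolev spaces that we use are in appendix \ref{appen}.

\section{Vacuum perturbed Schwarzschild spacetime}\label{sec 2}

This section fixes the class of metrics and a convenient pair of null coordinates.

\subsection{Connection coefficients and curvature components}\label{sec 2.1}

Let $D$ be the connection of a vacuum metric $g$, and let $\mathrm{R}(X,Y,Z,Z')=g([D_X,D_Y]Z-D_{[X,Y]}Z,Z')$. Consider a spacelike sphere with null normals $\uN,N'$ such that $g(\uN,N')=2$. For tangent vectors $X,Y$ and an oriented orthonormal tangent frame $e_1,e_2$, put
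\begin{align*}
\uchi(X,Y)&=g(D_X\uN,Y), & \chi'(X,Y)&=g(D_XN',Y), & \eta(X)&=\tfrac12g(D_X\uN,N'),\\
\ualpha(X,Y)&=\mathrm{R}(\uN,X,Y,\uN), & \ubeta(X)&=\tfrac12\mathrm{R}(X,\uN,N',\uN), & \rho&=\tfrac14\mathrm{R}(N',\uN,\uN,N'),\\
\alpha(X,Y)&=\mathrm{R}(N',X,Y,N'), & \beta(X)&=\tfrac12\mathrm{R}(X,N',\uN,N'), & \sigma&=\tfrac12\mathrm{R}(e_1,e_2,\uN,N').
\end{align*}
If $\uN$ generates a null hypersurface, its acceleration $\uomega$ is defined by $D_{\uN}\uN=2\uomega\uN$. Traces, trace-free parts (hats), dot products and squared lengths refer to the induced metric of the sphere.

\subsection{Class of perturbed metrics}

Let $0<\kappa\leq0.1$ and $M=\{|\us|<\kappa,\ s>-\kappa\}\times\Sph$, with angular variable $\vartheta=(\theta^1,\theta^2)$. We consider metrics
\begin{align*}
g=2\Omega^2(\ed s\otimes\ed\us+\ed\us\otimes\ed s)+\sg_{ij}(\ed\theta^i-b^i\ed s)\otimes(\ed\theta^j-b^j\ed s).
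\end{align*}
Put $L=\partial_{\us}$, $\uL=\partial_s+b$ and $L'=\Omega^{-2}L=2\grad s$. Unadorned symbols refer to the coordinate spheres and the pair $(\uL,L')$, and tensors on these spheres are called horizontal. We also define $\chi=\Omega^2\chi'$, $\ueta$ and $\omega$ by
\begin{align*}
D_XL=\chi\cdot X+\ueta(X)L,\qquad D_LL=2\omega L.
\end{align*}

The Schwarzschild metric $g_S$ has $b=0$ and $\sg=r_S^2\cg$, where $(r_S-1)e^{r_S}=se^{\us+s+1}$. Thus $r_S=1+s$ on $\{\us=0\}$, and
\begin{equation}\label{eqn schw}
\begin{gathered}
\partial_{\us}r_S=1-r_S^{-1},\qquad \Omega_S^2=\partial_sr_S,\qquad \tr\uchi_S=2\Omega_S^2r_S^{-1},\qquad \tr\chi_S=2(r_S-1)r_S^{-2},\\
\omega_S=\tfrac12r_S^{-2},\qquad \uomega_S=\partial_s\log\Omega_S,\qquad \rho_S=-r_S^{-3}.
\end{gathered}
\end{equation}
Its shears, torsions and other curvature components vanish.

The \emph{weight} of a tensor is its number of covariant indices minus its number of contravariant indices. For a horizontal tensor $T$ of weight $j$, we write $T=\calO_k(\Lambda)$ if
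\begin{align*}
\big|\cnabla^i((1+s)\partial_s)^l\partial_{\us}^mT\big|_{\cg}\lesssim\Lambda\,(1+s)^j\quad\text{on }M,\qquad i+l+m\leq k.
\end{align*}

\begin{definition}\label{def metric}
Let $\epsilon>0$. A Ricci-flat metric $g$ of the above form and of class $C^{n+4}$ is $\epsilon$-close to $g_S$ if
\begin{gather*}
\sg-r_S^2\cg=\calO_{n+2}(\epsilon),\quad \log(\Omega/\Omega_S)=\calO_{n+2}(\epsilon r_S^{-1}),\quad b=\calO_{n+2}(\epsilon r_S^{-2}),\quad b=\calO_0(\epsilon|\us|r_S^{-2}),\\
\tr\chi-\tr\chi_S,\ \hat\chi=\calO_n(\epsilon r_S^{-1}),\qquad
\tr\uchi-\tr\uchi_S,\ \hat\uchi,\ \eta,\ \ueta,\ \omega-\omega_S,\ \uomega-\uomega_S=\calO_n(\epsilon r_S^{-2}),\\
\alpha=\calO_n(\epsilon r_S^{-1}),\quad \beta=\calO_n(\epsilon r_S^{-2}),\quad \rho-\rho_S,\ \sigma=\calO_n(\epsilon r_S^{-3}),\quad \ubeta,\ \ualpha=\calO_n(\epsilon r_S^{-7/2}).
\end{gather*}
\end{definition}

These bounds are a weakened form of those listed in \cite[definition 2.4]{L24}. We assume them throughout.

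\subsection{Normalisation of double null coordinates}\label{sec 2.3}

Fix $\us_0\in(-\kappa,\kappa)$, which will be the mean position of the null hypersurface, and put
\begin{align*}
v=\us-\us_0,\qquad \lambda=r_S(\us_0,s),\qquad t=\log\lambda.
\end{align*}
On $M$ we have $|v|<1/5$ and $\lambda>5/6$, and $\{s=0\}=\{\lambda=1\}$. With $z=1/\lambda$, the function $y=r_S/\lambda$ solves $\partial_vy=z-z^2/y$ and $y|_{v=0}=1$. It is therefore smooth on the compact set $|v|\leq1/5$, $0\leq z\leq6/5$, and equals $1$ where $vz=0$. Hence
\begin{align}\label{eqn rS}
r_S=\lambda+v\,G(v,1/\lambda)
\end{align}
for a fixed smooth function $G$. Moreover $\partial_\lambda r_S=\exp\int_0^vr_S^{-2}\ed v$ is comparable to $1$. Now set $v=-\us_0$, where $r_S=1+s$. We find that $(1+s)/\lambda$ and $s'(\lambda)=\ed s/\ed\lambda$ are smooth functions of $1/\lambda\in[0,6/5]$, comparable to $1$, uniformly in $\us_0$.

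From now on we use $(v,\lambda)$ as double null coordinates, and $\Omega,b,\uL,L'$ and the unadorned symbols refer to them. The change multiplies each of these by a power of $s'(\lambda)$, apart from an additive term in $\uomega$ which is the same for $g$ and $g_S$. So \eqref{eqn schw} holds with $\partial_\lambda$ in place of $\partial_s$. Definition \ref{def metric} also remains valid, with $\lambda$ and $\partial_t$ in place of $1+s$ and $(1+s)\partial_s$. Together with \eqref{eqn rS}, it gives
\begin{equation}\label{eqn background}
\begin{aligned}
\sg-\lambda^2\cg&=\calO_{n+2}(\epsilon)+v\,\calO_{n+2}(1),\\
\chi'-(\lambda-1)\lambda^{-2}\sg&=\calO_n(\epsilon\lambda^{-1})+v\,\calO_n(\lambda^{-1}),\\
\uchi-\lambda^{-1}\sg,\ \ \uomega&=\calO_n(\epsilon\lambda^{-2})+v\,\calO_n(\lambda^{-2}),\\
\rho+\lambda^{-3}&=\calO_n(\epsilon\lambda^{-3})+v\,\calO_n(\lambda^{-3}).
\end{aligned}
\end{equation}
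Since $r_S=1$ on all of $\{\lambda=1\}$, we also have
\begin{align}\label{eqn horizon}
|\sg-\cg|_{\cg}+|\chi'|_{\cg}\lesssim\epsilon+|\lambda-1|\qquad\text{for }\lambda\leq2.
\end{align}

\section{Parameterisation of null hypersurface by generators}\label{sec 3}

Let $\uH$ be the incoming null hypersurface through the surface $\{s=0,\ \us=\uh_0(\vartheta)\}$. Let $\us_0$ be the round mean of $\uh_0$, and assume that
\begin{align}\label{eqn h0}
\Vert\ed\uh_0\Vert_{n+1}\leq\udelta_o,\qquad|\us_0|\leq\udelta_m\leq\kappa,\qquad\epsilon_h:=\epsilon+\udelta_o\text{ is small}.
\end{align}
As in \cite{L24}, it is understood that $\uH$ does not leave $M$ through the sides $|\us|=\kappa$. The proof below gives $|v|\leq C\udelta_o$ on $\uH$, so this is automatic when $\udelta_m+C\udelta_o<\kappa$.

We label each generator by its angular position $x\in\Sph$ at $s=0$, and write $\vartheta(t,x)$ for its angular position at time $t$. For $\phi\in\W^{n+1,p}$ with values in the range of $t$, we define the \emph{section} $\Sigma_\phi$ and its size $\nu$ by
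\begin{align*}
\Sigma_\phi=\{t=\phi(x)\}\subset\uH,\qquad\nu=\Vert\ed\phi\Vert_n\quad\text{(in the variable $x$)}.
\end{align*}

\begin{proposition}\label{prop H}
The hypersurface $\uH$ is a graph $\us=\uh(s,\vartheta)$ over $s>-\kappa$, and
\begin{align}\label{eqn H pointwise}
|\partial_t\vartheta|\lesssim e^{-t}(\epsilon\udelta_m+\udelta_o),\qquad|\uh(s,\vartheta)-\uh_0(\vartheta)|\lesssim\epsilon\udelta_m\udelta_o+\udelta_o^2.
\end{align}
If $\nu\leq1$, the map $\Theta_\phi(x)=\vartheta(\phi(x),x)$ satisfies $\Vert\Theta_\phi-\mathrm{id}\Vert_{n+1}\lesssim\epsilon_h$. Thus, by lemma \ref{lem calculus}, both $x$ and $\vartheta$ parameterise $\Sigma_\phi$, and they define uniformly equivalent norms $\Vert\cdot\Vert_k$ on functions for $k\leq n+1$. On $\Sigma_\phi$,
\begin{align}\label{eqn H sobolev}
\Vert v\Vert_{n+1}+\Vert\sd\uh\Vert_{n+1}+\Vert\cnabla^2\uh\Vert_n\lesssim\udelta_o,
\end{align}
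where $\sd\uh$ and $\cnabla^2\uh$ are computed at fixed $s$ and then restricted to $\Sigma_\phi$.
\end{proposition}

\begin{proof}
The graph of $\uh$ is null exactly when $\partial_\lambda\uh+H(\lambda,\uh-\us_0,\vartheta,\sd\uh)=0$, where
\begin{align*}
H(\lambda,v,\vartheta,\xi)=\xi(b)-\Omega^2\sg^{-1}(\xi,\xi).
\end{align*}
To work with Euclidean variables, we extend all data to $\mathbb{R}^3\setminus\{0\}=\mathbb{R}_+\times\Sph$, independently of the first factor. The generators are the projections of the characteristics $Z=(v,\vartheta,\xi)$, which preserve $|\vartheta|$ and solve
\begin{equation}\label{eqn char}
\begin{gathered}
\partial_tv=-\lambda\Omega^2\sg^{-1}(\xi,\xi),\qquad\partial_t\vartheta=\lambda b-2\lambda\Omega^2\sg^{-1}\xi,\\
\partial_t\xi=-\lambda(\partial_\vartheta H+\xi\,\partial_vH)=Q(t,Z)\,\xi.
\end{gathered}
\end{equation}
The matrix $Q$ exists because $H$ is a polynomial in $\xi$ without constant term. For $|\xi|\leq1$ and $|\vartheta|$ near $1$, definition \ref{def metric} shows that $Q$, $\lambda\Omega^2\sg^{-1}$ and $\epsilon^{-1}\lambda b$ are $O(e^{-t})$, together with their derivatives in $(t,Z)$ up to order $n+1$.

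Since $e^{-t}$ is integrable, a solution with initial value $Z_0=(v_0,\vartheta_0,\xi_0)$ at $t=0$, where $\xi_0$ is small, satisfies $|\xi|\lesssim|\xi_0|$. Its derivatives in $Z_0$ of orders $1,\dots,n+1$ solve linear equations whose coefficients and sources are, inductively, $O(e^{-t})$. They are therefore bounded uniformly in $t$, and by \eqref{eqn char} so are the mixed derivatives in $(t,Z_0)$. The same holds for the fundamental matrix $U$, defined by $\partial_tU=QU$ and $U|_{t=0}=\mathrm{id}$. Integrating the first two equations, we obtain
\begin{align}\label{eqn flow}
\xi=U\xi_0,\qquad v=v_0+V\xi_0,\qquad\vartheta=\vartheta_0+V_1\xi_0+\epsilon V_2,
\end{align}
where $U,V,V_1,V_2$ are functions of $(t,Z_0)$ with uniformly bounded $C^{n+1}$ norms.

The generator $x$ has the initial value $Z_0=J(x):=(\uh_0(x)-\us_0,\,x,\,\partial\uh_0(x))$. By Poincar\'e's inequality, $\Vert v_0\Vert_{n+1}+\Vert\xi_0\Vert_{n+1}\lesssim\udelta_o$. Substitute $(t,Z_0)=(\phi(x),J(x))$ in \eqref{eqn flow}. Lemma \ref{lem calculus} gives
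\begin{align*}
\Vert v\Vert_{n+1}+\Vert\xi\Vert_{n+1}\lesssim\udelta_o,\qquad\Vert\Theta_\phi-\mathrm{id}\Vert_{n+1}\lesssim\epsilon_h.
\end{align*}
Taking $\phi$ constant, we see that $\vartheta(t,\cdot)$ is a diffeomorphism for every $t$. By the method of characteristics, $\uH$ is then the graph of a function $\uh$ with $\sd\uh=\xi$. Consequently $\cnabla^2\uh$ is the tangential part of $\partial_x\xi\,(\partial_x\vartheta)^{-1}$, the derivatives being taken at fixed $t$. Differentiate \eqref{eqn flow} in $x$, and only then set $t=\phi(x)$. This gives $\Vert\partial_x\xi\Vert_n\lesssim\udelta_o$ and $\Vert\partial_x\vartheta-\mathrm{id}\Vert_n\lesssim\epsilon_h$, which completes \eqref{eqn H sobolev}.

Finally $|b|_{\cg}\lesssim\epsilon(\udelta_m+\udelta_o)\lambda^{-3}$ on $\uH$. So \eqref{eqn char} gives the bound for $\partial_t\vartheta$, and $|\partial_tv|\lesssim e^{-t}\udelta_o^2$. At $\vartheta=\vartheta(t,x)$ we conclude that
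\begin{align*}
|\uh(s,\vartheta)-\uh_0(\vartheta)|\leq|v-v_0|+|\uh_0(x)-\uh_0(\vartheta)|\lesssim\udelta_o^2+\udelta_o(\epsilon\udelta_m+\udelta_o),
\end{align*}
which proves \eqref{eqn H pointwise}.
\end{proof}

\section{Geometric quantities associated with section}\label{sec 4}

In this section we estimate the geometry of a single section $\Sigma=\Sigma_\phi$ with $\nu\leq1$. We parameterise it by $\vartheta$. Its metric, connection, Laplacian and area radius are denoted by $\gamma$, $\nabla$, $\Delta$ and $r$, and $\langle\cdot\rangle$ is the mean with respect to $\gamma$. We regard $\phi$ and $\lambda=e^\phi$ as functions on $\Sigma$.

\subsection{Formulae of geometric quantities}

Put $\xi=\sd\uh$ and $\zeta=-\Omega^2\sg^{-1}\xi$. The generator of $\uH$ normalised by $\ell\lambda=1$, and the lift to $\uH$ of a horizontal vector $X$, are
\begin{align}\label{eqn rotation}
\ell=\uL+2\zeta-|\zeta|^2L',\qquad X^h=X+\xi(X)L=X-(\zeta\cdot X)L'.
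\end{align}
Compare components in $\lambda$ and $\vartheta$. The tangent vector of $\Sigma$ over $X\in T\Sph$ is then seen to be $(BX)^h+(X\lambda)\ell$, where
\begin{align*}
B=\mathrm{id}-(b+2\zeta)\otimes\ed\lambda.
\end{align*}
Let $\ell'$ be the null normal of $\Sigma$ with $g(\ell,\ell')=2$. A subscript $\ell$ marks the quantities of section \ref{sec 2.1} for the pair $(\ell,\ell')$. The first and second fundamental forms of $\uH$ both annihilate $\ell$, so
\begin{align}\label{eqn gamma}
\gamma=\sg(B\cdot,B\cdot),\qquad\uchi_\ell=\uchi^h(B\cdot,B\cdot),
\end{align}
where $\uchi^h(X,Y)=-g(\ell,D_{X^h}Y^h)$. Expanding with $D_XY=\slashed{\nabla}_XY-\frac12\chi'(X,Y)\uL-\frac12\uchi(X,Y)L'$ gives
\begin{align}\label{eqn uchi h}
\uchi^h=\uchi-\Omega^2\big\{2\slashed{\nabla}^2\uh+|\xi|^2\chi+4\omega\,\xi\otimes\xi+4\sym[\xi\otimes(\ueta-\chi\cdot\xi)]\big\}.
\end{align}

The vector $L'=2\grad\lambda$ is null, has $g(L',\ell)=2$, and has the part $2\nabla\lambda$ tangent to $\Sigma$. Hence $\ell'=L'-2\nabla\lambda+|\ed\lambda|^2\ell$. In terms of the symmetric tensor $S=2D^2\lambda$, this yields
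\begin{align}\label{eqn chi eta}
\chi'_\ell=S|_{T\Sigma}-2\nabla^2\lambda+|\ed\lambda|^2\uchi_\ell,\qquad
\eta_\ell=-\tfrac12S(\cdot,\ell)-\uchi_\ell(\cdot,\nabla\lambda).
\end{align}
For horizontal $X,Y$ we have $S(X,Y)=\chi'(X,Y)$ and $S(X,\uL)=-2\eta(X)$, while $S(\uL,\uL)=-4\uomega$ and $S(L',\cdot)=0$. Therefore
\begin{equation}\label{eqn S}
\begin{gathered}
S(X^h,Y^h)=\chi'(X,Y),\qquad S(X^h,\ell)=-2\eta(X)+2\chi'(X,\zeta),\\
S(\ell,\ell)=-4\uomega-8\eta(\zeta)+4\chi'(\zeta,\zeta).
\end{gathered}
\end{equation}

\subsection{Estimate of geometric quantities}

By \eqref{eqn background}, \eqref{eqn H sobolev} and \eqref{eqn gamma}, we have $|\lambda^{-2}\gamma-\cg|_{\cg}\lesssim\epsilon_h$. The oscillation of $\log\lambda$ is $O(\nu)$. Thus $r\geq1/2$, the function $\lambda$ is comparable to $r$, and
\begin{align}\label{eqn lambda}
\Vert\lambda/r-1\Vert_{n+1}\lesssim\epsilon_h+\nu.
\end{align}
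For a tensor $T$ of weight $j$ along $\Sigma$ and a number $\Lambda$, we write
\begin{align*}
T=O_k(\Lambda)\qquad\text{if}\qquad\Vert T\Vert_k\lesssim\Lambda r^j.
\end{align*}
For example $\ed\lambda=O_n(\nu)$. By lemma \ref{lem calculus}, these bounds multiply when $k\geq n-1$, and $\cnabla$ maps $O_{k+1}(\Lambda)$ to $O_k(\Lambda/r)$. By the same lemma and proposition \ref{prop H}, a field $\calO_k(c\lambda^{-m})$ on $M$ restricts to $O_k(cr^{-m})$ on $\Sigma$ when $k\leq n+1$.

\begin{proposition}\label{prop section}
On every section with $\nu\leq1$ we have $\gamma=r^2\cg+O_n(\epsilon_h+\nu)$, and
\begin{gather}
\uchi_\ell=\lambda^{-1}\gamma+O_n(\epsilon_hr^{-2}),\qquad\eta_\ell+\ed\phi=O_n(\epsilon_hr^{-2}),\label{eqn est uchi}\\
\chi'_\ell=\frac{r-1}{r^2}\gamma-(2+E)\cnabla^2\lambda+O_n\big((\epsilon_h+\nu)r^{-1}\big),\label{eqn est chi}
\end{gather}
where $E=O_n(\epsilon_h)$ is a field of linear maps on $2$-tensors. The curvature components satisfy
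\begin{equation}\label{eqn est curv}
\begin{aligned}
\ubeta_\ell&=O_n(\epsilon r^{-7/2}+\udelta_or^{-4}),&\qquad\rho_\ell&=-r^{-3}+O_n\big((\epsilon_h+\nu)r^{-3}\big),\\
\beta_\ell&=O_n(\epsilon r^{-2}+\nu r^{-3}),&\sigma_\ell&=O_n\big((\epsilon+\udelta_o\nu)r^{-3}\big).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eqn H sobolev}, we have $v=O_{n+1}(\udelta_o)$, $\xi,\zeta=O_{n+1}(\udelta_or^{-1})$ and $\slashed{\nabla}^2\uh=O_n(\udelta_or^{-2})$. Hence
\begin{align}\label{eqn slashg}
\sg=\lambda^2\cg+O_{n+1}(\epsilon_h),\qquad b+2\zeta=O_{n+1}(\epsilon_hr^{-1}),
\end{align}
and $B=\mathrm{id}+O_n(\epsilon_h\nu)$. This gives the estimate of $\gamma$, and $\gamma^{-1}=O_n(1)$.

\emph{Connection coefficients.} Since $\chi,\omega,\ueta=O_n(r^{-1})$, the braces in \eqref{eqn uchi h} are $O_n(\udelta_or^{-2})$. The estimate of $\uchi_\ell$ now follows from \eqref{eqn background} and \eqref{eqn gamma}. The last two expressions in \eqref{eqn S} are $O_n(\epsilon_hr^{-2})$. So \eqref{eqn chi eta} gives the estimate of $\eta_\ell$, as well as
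\begin{align}\label{eqn chi rough}
\chi'_\ell=\chi'(B\cdot,B\cdot)-2\nabla^2\lambda+O_n(\nu r^{-1}).
\end{align}
By \eqref{eqn background} and \eqref{eqn lambda}, the first term is $(r-1)r^{-2}\gamma+O_n((\epsilon_h+\nu)r^{-1})$. For the second, differentiate $\gamma=\sg(B\cdot,B\cdot)$ once and use \eqref{eqn slashg}. With $*$ denoting sums of contractions, the difference tensor of the two connections is
\begin{align*}
\nabla-\cnabla=O_n(r^{-1})+O_n(\epsilon_hr^{-1})*\cnabla^2\lambda.
\end{align*}
Contracting it with $\ed\lambda=O_n(\nu)$ gives \eqref{eqn est chi}. We note for later use that $\nabla-\cnabla$ and $\chi'_\ell$ are $O_{n-1}(r^{-1})$, and that $\nabla^2\lambda=O_{n-1}(\nu r^{-1})$.

\emph{Curvature components.} Put $(\Psi_{-2},\dots,\Psi_2)=(\alpha,\beta,(\rho,\sigma),\ubeta,\ualpha)$. In vacuum, a frame component of $\mathrm{R}$ in which $\uL$ occurs $k$ times more than $L'$ is a linear expression in $\Psi_k$. The frame of $\Sigma$ is reached in two steps. The first is \eqref{eqn rotation}, which fixes $L'$. The second fixes $\ell$ and is
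\begin{align*}
Y^h\mapsto Y^h+(q\cdot Y)\ell,\qquad L'\mapsto\ell'=L'-2q^h-|q|^2\ell,
\end{align*}
where the horizontal vector $q=O_n(\nu)$ is defined by $q\cdot BX=X\lambda$. Each factor $\zeta$ in the first step lowers $k$ by one, and each factor $q$ in the second raises it by one. Let $\Psi^h_k$ be the components after the first step. By multilinearity, and up to composition with $B$,
\begin{align*}
\Psi_k^h=\Psi_k+\sum_{i\geq1}\zeta^{\otimes i}*\Psi_{k-i},\qquad(\Psi_k)_\ell=\Psi^h_k+\sum_{i\geq1}q^{\otimes i}*\Psi^h_{k+i}.
\end{align*}
The first identity and definition \ref{def metric} give
\begin{align*}
\Psi^h_{-1}=O_n(\epsilon r^{-2}),\qquad\Psi^h_0=(\rho,\sigma)+O_n(\epsilon r^{-3}),\qquad\Psi^h_1,\ \Psi^h_2=O_n(\epsilon r^{-7/2}+\udelta_or^{-4}).
\end{align*}
The second identity, with \eqref{eqn background} and \eqref{eqn lambda}, then gives \eqref{eqn est curv}.
\end{proof}

\section{Constant mass aspect function foliation}\label{sec 5}

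We now write the foliation as an ordinary differential equation, and record the identities which hold along its solutions.

\subsection{Definition and inverse lapse operator}

Let $\bSigma_u=\Sigma_{\phi(u)}$ be a family of sections with $A=\partial_u\phi>0$. Here and below, $\partial_u$ is taken at fixed $x$. The null pair of this foliation is
\begin{align*}
\buL=\partial_u=a\ell,\qquad\bL'=a^{-1}\ell',\qquad\text{where }a=A\lambda.
\end{align*}
Bars mark the corresponding quantities, so that
\begin{equation}\label{eqn bars}
\begin{gathered}
\buchi=a\uchi_\ell,\qquad\bchi'=a^{-1}\chi'_\ell,\qquad\bta=\eta_\ell+\ed\phi+\ed\log A,\\
\bubeta=a\ubeta_\ell,\qquad\bar\rho=\rho_\ell,\qquad\bar\sigma=\sigma_\ell,\qquad\bar\beta=a^{-1}\beta_\ell.
\end{gathered}
\end{equation}
Let $K$ be the Gauss curvature of the leaves. The \emph{mass aspect function} is
\begin{align}\label{eqn mu}
\bmu=K-\tfrac14\tr\bchi'\tr\buchi-\dv\bta=-\bar\rho-\tfrac12\hbuchi\cdot\hbchi'-\dv\bta,
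\end{align}
where the second equality is the Gauss equation.

\begin{definition}
The family $\{\bSigma_u\}$ is a constant mass aspect function foliation if $\bmu$ is constant on each leaf. It is parameterised by area radius if $\ed r/\ed u=1$, that is, if $\langle\tr\buchi\rangle=2/r$.
\end{definition}

By \eqref{eqn bars}, these two conditions say exactly that
\begin{align}\label{eqn lapse}
\Delta\log A\equiv-\rho_\ell-\tfrac12\hat\uchi_\ell\cdot\hat\chi'_\ell-\dv(\eta_\ell+\ed\phi),\qquad\langle A\lambda\tr\uchi_\ell\rangle=\frac2r.
\end{align}
For a small constant $\nu_0=\nu_0(n,p)$, let $\calU\subset\W^{n+1,p}$ be the open set of those $\phi$ for which $\Sigma_\phi\subset M$ and $\nu<\nu_0$.

\begin{proposition}\label{prop A}
For every $\phi\in\calU$, the system \eqref{eqn lapse} has a unique positive solution $A=\calA[\phi]$ in $\W^{n+1,p}$. The map $\calA:\calU\to\W^{n+1,p}$ is of class $C^1$, and
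\begin{align}\label{eqn key}
\Big\Vert\calA[\phi]-\frac1r\Big\Vert_{n+1}\lesssim\frac{\epsilon_h+\nu}{r^2}.
\end{align}
\end{proposition}

\begin{proof}
By proposition \ref{prop section}, the right side of the first equation is $r^{-3}+O_{n-1}((\epsilon_h+\nu)r^{-3})$. The coefficients of $r^2\Delta$ differ from the round ones by $O(\epsilon_h+\nu)$ in $\W^{n-1,p}$. Lemma \ref{lem elliptic} therefore determines $\log A$ up to a constant, and shows that
\begin{align*}
A=c\,\big[1+O_{n+1}\big((\epsilon_h+\nu)r^{-1}\big)\big],\qquad c>0.
\end{align*}
Since $\lambda\tr\uchi_\ell=2+O_n(\epsilon_hr^{-1})$, the second equation determines $c$ and gives $|rc-1|\lesssim(\epsilon_h+\nu)r^{-1}$. This proves \eqref{eqn key}.

For the dependence on $\phi$, we use the variable $x$. The embedding $F_\phi:\Sph\to M$ of $\Sigma_\phi$, and the components of $\ell$ along it, are obtained by evaluating the flow of \eqref{eqn char} at $(\phi(x),J(x))$. That flow is of class $C^{n+3}$. By lemma \ref{lem calculus}, both are $C^1$ functions of $\phi$ with values in $\W^{n+1,p}$.

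Next, $\gamma,\ell',\uchi_\ell,\eta_\ell,\rho_\ell$ are by definition $C^{n+2}$ functions of $F_\phi$, $\ell$ and their first derivatives in $x$. So they are $C^1$ in $\phi$ with values in $\W^{n,p}$. The tensor $\chi'_\ell$, the divergence in \eqref{eqn lapse} and the coefficients of $\Delta$ involve one more derivative, and are $C^1$ with values in $\W^{n-1,p}$.

The operator $\Delta:\W^{n+1,p}/\mathbb{R}\to\W^{n-1,p}/\mathbb{R}$ is invertible in the variable $\vartheta$, hence also in $x$. Inversion of bounded operators is smooth. Therefore $\log A$ modulo constants, and then $A$ itself, is a $C^1$ function of $\phi$.
\end{proof}

The foliations that we seek are thus the integral curves of
\begin{align}\label{eqn ode}
\partial_u\phi=\calA[\phi].
\end{align}

\subsection{Basic equations}

The following identities are standard; compare \cite[section 6.2]{L24}. We recall their derivation to show that they hold at our regularity.

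\begin{lemma}\label{lem equations}
Along a solution of \eqref{eqn ode}, $\buomega$ is continuous in $u$ with values in $\W^{n+1,p}$, and
\begin{align}
\curl\bta&=\bar\sigma+\tfrac12\hbchi'\wedge\hbuchi,\label{eqn curl}\\
\partial_u\tr\buchi&=2\buomega\tr\buchi-\tfrac12(\tr\buchi)^2-|\hbuchi|^2,\label{eqn ray}\\
\partial_u\tr\bchi'&=-\big(2\buomega+\tfrac12\tr\buchi\big)\tr\bchi'-2|\bta|^2+2\bmu,\label{eqn trchi}\\
\partial_u\bmu+\tfrac32\bmu\tr\buchi&=-2\Delta\buomega+\dv(4\hbuchi\cdot\bta-2\bubeta)+\tfrac14\tr\bchi'|\hbuchi|^2+\tfrac12\tr\buchi|\bta|^2.\label{eqn dmu}
\end{align}
\end{lemma}

\begin{proof}
We work in the coordinates $(u,x)$. By the previous proof, the embedding and $\buL=a\ell$ are $C^1$ in $u$ with values in $\W^{n+1,p}\subset C^2$. Likewise $\bL',\gamma,\buchi,\bta$ are $C^1$ with values in $\W^{n,p}\subset C^1$. The claim on $\buomega$ follows from $2a\buomega=(D_{\buL}\buL)\lambda$. For $X$ tangent to the leaves,
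\begin{align*}
D_X\buL&=\buchi\cdot X+\bta(X)\buL, & D_{\buL}\buL&=2\buomega\buL,\\
D_X\bL'&=\bchi'\cdot X-\bta(X)\bL', & D_{\buL}\bL'&=-2\bta^\sharp-2\buomega\bL'.
\end{align*}
For coordinate fields $X,Y$, the stated regularity allows us to apply $[D_X,D_Y]$ to $\buL$, and $[D_{\buL},D_X]$ to $\buL$ and $\bL'$, in the classical sense. We pair the results with $\bL'$ or trace their tangential parts, and use $\mathrm{Ric}=0$. This gives \eqref{eqn curl}--\eqref{eqn trchi}, together with
\begin{align}\label{eqn codazzi}
\dv\buchi-\ed\tr\buchi=\buchi\cdot\bta-\tr\buchi\,\bta-\bubeta,\qquad\partial_u\bta=2\ed\buomega-\buchi\cdot\bta+\bubeta.
\end{align}

From $\partial_u\gamma=2\buchi$ we get the first two of the following identities, and from \eqref{eqn ray} and \eqref{eqn trchi} the third:
\begin{align*}
(\partial_u+\tr\buchi)K&=\dv(\dv\buchi-\ed\tr\buchi),\\
(\partial_u+\tr\buchi)\dv\bta&=\dv(\partial_u\bta-2\hbuchi\cdot\bta),\\
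(\partial_u+\tr\buchi)(\tr\bchi'\tr\buchi)&=-\tr\bchi'|\hbuchi|^2+2\tr\buchi\,(\bmu-|\bta|^2).
\end{align*}
The formula for $K$ and the Gauss equation hold in $\W^{n-2,p}$ by approximation. Indeed $K$ is a smooth function of $\gamma\in\W^{n,p}$ with values in that space, and both sides of the Gauss equation depend continuously on the embedding in $\W^{n+1,p}$. Inserting the three identities and \eqref{eqn codazzi} into the first expression in \eqref{eqn mu} yields \eqref{eqn dmu}.
\end{proof}

\section{Geometry of initial leaf}\label{sec 6}

The initial leaf $\bSigma_0\subset\uH$ is given as a graph $s=f_0(\vartheta)$. With $s_0$ the round mean of $f_0$, we assume that
\begin{align}\label{eqn f0}
\Vert\ed f_0\Vert_{n+1}\leq\delta_o(1+s_0),\qquad|s_0|\leq\delta_m,
\end{align}
and we put
\begin{align*}
\epsilon_o=\epsilon+\udelta_o+\delta_o,\qquad\epsilon_m=\epsilon+\delta_o+\delta_m.
\end{align*}

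\begin{lemma}\label{lem initial}
If $\epsilon_o+\delta_m$ is small, then $\bSigma_0=\Sigma_{\phi_0}$ for some $\phi_0$ with $\Vert\ed\phi_0\Vert_n\lesssim\delta_o$. On $\bSigma_0$,
\begin{align*}
|r-1|+|\tr\chi'_\ell|\lesssim\epsilon_m,\qquad\Vert\ed\tr\chi'_\ell\Vert_{n-1}\lesssim\epsilon_o.
\end{align*}
\end{lemma}

\begin{proof}
By section \ref{sec 2.3}, the leaf is a graph $t=\psi(\vartheta)$ with $\Vert\ed\psi\Vert_{n+1}\lesssim\delta_o$ and $|\psi|\lesssim\delta_o+\delta_m$. We have to solve $\phi=\psi\circ\Theta_\phi$. Consider the set
\begin{align*}
\{\phi\in\W^{n+1,p}:\ \min\psi\leq\phi\leq\max\psi,\ \Vert\ed\phi\Vert_n\leq1\},
\end{align*}
which is closed in $C^0$ by weak compactness. On this set $\Vert\ed(\psi\circ\Theta_\phi)\Vert_n\lesssim\delta_o$, by proposition \ref{prop H}. So $\phi\mapsto\psi\circ\Theta_\phi$ maps the set to itself. By \eqref{eqn H pointwise} it is a contraction in $C^0$, and its fixed point is $\phi_0$.

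We have $|B-\mathrm{id}|_{\cg}+|\nabla^2\lambda|_{\cg}\lesssim\delta_o$. The pointwise bounds therefore follow from \eqref{eqn horizon}, \eqref{eqn gamma} and \eqref{eqn chi rough}. The last bound follows from \eqref{eqn est chi}, because $\Vert\cnabla^2\lambda\Vert_n\lesssim\delta_o$ on this leaf.
\end{proof}

\section{Global existence and geometry of foliation}\label{sec 7}

\subsection{Statement of main theorem}

We write the leaf $\bSigma_u$ as $(\us,s)=(\uf(\vartheta),f(\vartheta))$, and let $\bar a=\buL s=s'(\lambda)a$ be its lapse relative to the original coordinate $s$. The model is the symmetric foliation of $\{\us=\us_0\}$ in the Schwarzschild spacetime, starting at $s=0$. Its leaves are $\lambda=1+u$. With $s(\lambda)$ as in section \ref{sec 2.3}, it has
\begin{gather*}
f_S=s(\lambda)|_{\lambda=1+u},\qquad\bar a_S=s'(1+u),\qquad\gamma_S=(1+u)^2\cg,\\
\tr\buchi_S=\frac2{1+u},\qquad\tr\bchi'_S=\frac{2u}{(1+u)^2},\qquad\bmu_S=-\bar\rho_S=\frac1{(1+u)^3}.
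\end{gather*}

\begin{theorem}\label{thm main}
There is $\delta=\delta(n,p)>0$ with the following property. Let $g$ be $\epsilon$-close to $g_S$, let $\uH$ and $\bSigma_0\subset\uH$ satisfy \eqref{eqn h0} and \eqref{eqn f0}, and let $\epsilon+\udelta_o+\delta_o+\delta_m\leq\delta$. Then $\bSigma_0$ is the initial leaf of a constant mass aspect function foliation $\{\bSigma_u\}_{u\in[0,\infty)}$, parameterised by area radius, of the part of $\uH$ to the past of $\bSigma_0$. This foliation is unique among those given by $C^1$ curves $\phi(u)$ in $\W^{n+1,p}$. On every leaf, the following estimates hold in the variable $\vartheta$.
\begin{enumerate}[label=\alph*.]
\item
Parameterisation functions:
\begin{gather*}
\Vert\ed\uf\Vert_n+\Vert\sd\uh\Vert_{n+1}+\Vert\cnabla^2\uh\Vert_n\lesssim\udelta_o,\qquad|\uf-\uh_0|\lesssim\epsilon\udelta_m\udelta_o+\udelta_o^2,\\
|f-f_S|\lesssim(\epsilon_o+\delta_m)r,\qquad\Vert\ed f\Vert_{n+1}\lesssim\epsilon_or.
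\end{gather*}
\item
Metric components:
\begin{gather*}
|\bar a-\bar a_S|\lesssim\epsilon_o+\delta_m,\qquad\Vert\ed\bar a\Vert_n\lesssim\epsilon_o,\qquad|r-(1+u)|\lesssim\epsilon_m,\\
|\gamma-\gamma_S|_{\cg}\lesssim(\epsilon_o+\delta_m)r^2,\qquad\Vert\cnabla\gamma\Vert_n\lesssim\epsilon_or^2.
\end{gather*}
\item
Connection coefficients:
\begin{gather*}
|\langle\tr\buchi\rangle-\tr\buchi_S|\lesssim\frac{\epsilon_m}{r^2},\qquad\Vert\ed\tr\buchi\Vert_{n-1}\lesssim\frac{\epsilon_o}{r^2},\qquad\Vert\hbuchi\Vert_n\lesssim\epsilon_o,\\
|\langle\tr\bchi'\rangle-\tr\bchi'_S|\lesssim\frac{\epsilon_m}{r}+\frac{\udelta_ou}{r^2},\qquad\Vert\ed\tr\bchi'\Vert_{n-1}\lesssim\frac{\epsilon_o}{r},\qquad\Vert\hbchi'\Vert_n\lesssim\epsilon_or,\\
\Vert\bta\Vert_{n+1}\lesssim\frac{\epsilon_o}{r},\qquad|\langle\buomega\rangle|\lesssim\frac{\epsilon_o^2}{r^3},\qquad\Vert\ed\buomega\Vert_n\lesssim\frac{\epsilon}{r^{5/2}}+\frac{\delta_o+\udelta_o}{r^3}.
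\end{gather*}
\item
Mass aspect function:
\begin{align*}
|\bmu-\bmu_S|\lesssim\frac{\epsilon_m}{r^3}+\frac{\udelta_ou}{r^4}.
\end{align*}
\item
Curvature components:
\begin{gather*}
\Vert\bubeta\Vert_n\lesssim\frac{\epsilon}{r^{5/2}}+\frac{\udelta_o}{r^3},\qquad|\bar\rho-\bar\rho_S|\lesssim\frac{\epsilon_o+\delta_m}{r^3},\qquad\Vert\ed\bar\rho\Vert_{n-1}\lesssim\frac{\epsilon_o}{r^3},\\
\Vert\bar\sigma\Vert_n\lesssim\frac{\epsilon+\delta_o\udelta_o+\udelta_o^2}{r^3},\qquad\Vert\bar\beta\Vert_n\lesssim\frac\epsilon r+\frac{\delta_o+\udelta_o}{r^2}.
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{remark}
Items a--e give all the estimates of \cite[assumption 8.1]{L24}, which form the conclusion of \cite[theorem 8.2]{L24}. The quantities $\underline{d}_o$, $\underline{d}_{\uh}$, $\underline{d}_{o,\uh}$ used there are constant multiples of $\udelta_o$, and the two bounds there on the mean of $\uf$ follow by averaging our bound on $\uf-\uh_0$. Two hypotheses are weaker here: we do not require $\udelta_m\leq\delta$, and $g$ is of class $C^{n+4}$, whereas \cite{L24} asks for at least $n+7$ derivatives.
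\end{remark}

The proof occupies the rest of this section.

\subsection{Global existence}

By lemma \ref{lem initial}, $\phi_0\in\calU$. By proposition \ref{prop A} and the Picard--Lindel\"of theorem, \eqref{eqn ode} has a unique maximal solution $\phi:[0,u_*)\to\calU$ with $\phi(0)=\phi_0$. Along it $r=r(0)+u$, so that $\int_0^ur^{-2}\ed u'\lesssim u/r\leq1$. Estimate \eqref{eqn key} gives
\begin{align*}
\nu(u)\lesssim\delta_o+\int_0^u\frac{\epsilon_h+\nu}{r^2}\,\ed u',
\end{align*}
and Gronwall's inequality yields
\begin{align}\label{eqn nu}
\nu(u)\lesssim\epsilon_o.
\end{align}
In particular $\nu\leq\nu_0/2$ if $\delta$ is small.

Suppose that $u_*<\infty$. As $\partial_u\phi$ is bounded in $\W^{n+1,p}$, the curve has a limit in that space at $u_*$. The limit lies in $\calU$, since $\phi$ is increasing and $\nu\leq\nu_0/2$. This contradicts maximality, so $u_*=\infty$. Finally $\partial_u\phi>0$ and $\lambda$ is comparable to $r$. The leaves therefore foliate the whole past of $\bSigma_0$ in $\uH$.

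\subsection{Estimates from inverse lapse operator}

Insert \eqref{eqn nu} in \eqref{eqn lambda}, \eqref{eqn est uchi} and \eqref{eqn key}, and use \eqref{eqn bars}. We obtain
\begin{equation}\label{eqn first}
\begin{gathered}
\lambda/r,\ a=1+O_{n+1}(\epsilon_o),\qquad\gamma=r^2\cg+O_n(\epsilon_o),\\
\buchi-r^{-1}\gamma,\ \bta=O_n(\epsilon_or^{-2}),\qquad\bchi'=O_{n-1}(r^{-1}).
\end{gathered}
\end{equation}
By lemma \ref{lem initial}, $|r-(1+u)|=|r(0)-1|\lesssim\epsilon_m$. We may therefore replace $1+u$ by $r$ in all the Schwarzschild quantities, with errors that the theorem allows. We also have
\begin{align*}
f=s(\lambda),\qquad\bar a=s'(\lambda)a=s'(r)+O_{n+1}(\epsilon_o),\qquad\langle\tr\buchi\rangle=2/r.
\end{align*}
Together with proposition \ref{prop H}, this proves the first line of c, and all of a and b except the bounds on $\Vert\ed f\Vert_{n+1}$ and $\Vert\cnabla\gamma\Vert_n$. Item e follows from \eqref{eqn est curv}, \eqref{eqn bars} and \eqref{eqn nu}.

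\subsection{Estimates of mass aspect function and acceleration}

Both $\bmu$ and $\partial_u\bmu$ are constant on each leaf. Taking the mean of \eqref{eqn dmu} and using \eqref{eqn first}, we find
\begin{align*}
\frac{\ed}{\ed u}(r^3\bmu)=r^3\big\langle\tfrac14\tr\bchi'|\hbuchi|^2+\tfrac12\tr\buchi|\bta|^2\big\rangle=O(\epsilon_o^2r^{-2}).
\end{align*}
The Gauss--Bonnet theorem gives $\bmu=r^{-2}-\frac14\langle\tr\bchi'\tr\buchi\rangle$. At $u=0$ this is $1+O(\epsilon_m)$, by lemma \ref{lem initial}. Since $\epsilon_o\leq\epsilon_m+\udelta_o$, it follows that
\begin{align}\label{eqn mu est}
|r^3\bmu-1|\lesssim\epsilon_m+\udelta_ou/r,
\end{align}
which is d.

Now read \eqref{eqn dmu} modulo constants. Put $\tau=\tr\buchi-2/r=O_n(\epsilon_or^{-2})$. By \eqref{eqn first}, \eqref{eqn mu est} and e,
\begin{align*}
2\Delta\buomega\equiv-\tfrac32\bmu\tau-2\dv\bubeta+O_{n-1}(\epsilon_o^2r^{-5})=O_{n-1}(\epsilon r^{-9/2}+\epsilon_or^{-5}).
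\end{align*}
Lemma \ref{lem elliptic} gives the required bound $\Vert\ed\buomega\Vert_n\lesssim\epsilon r^{-5/2}+\epsilon_or^{-3}$. For the mean, differentiate the identity $\int_{\bSigma_u}\tr\buchi=8\pi r$ with the help of \eqref{eqn ray}. The result is
\begin{align*}
\frac4r\langle\buomega\rangle=\big\langle|\hbuchi|^2-\tfrac12\tau^2-2\tau(\buomega-\langle\buomega\rangle)\big\rangle=O(\epsilon_o^2r^{-4}),
\end{align*}
as required. In particular $\buomega=O_{n+1}(\epsilon_or^{-2})$.

\subsection{Estimate of transversal null expansion}

Put $y=r\tr\bchi'$. Along each generator, \eqref{eqn trchi} is the linear equation
\begin{align*}
\partial_uy=-\big(2\buomega+\tfrac12\tau\big)y-2r|\bta|^2+2r\bmu.
\end{align*}
In the variable $x$, its coefficient and its source are continuous in $u$ with values in $\W^{n,p}$, with norms $O(\epsilon_or^{-2})$ and $O(r^{-2})$ respectively. By lemma \ref{lem initial} and \eqref{eqn first}, the initial value satisfies $|y(0)|\lesssim\epsilon_m$ and $\Vert\ed y(0)\Vert_{n-1}\lesssim\epsilon_o$. Since $\W^{n,p}$ is an algebra, the variation of constants formula shows that $y$ stays in $\W^{n,p}$ with bounded norm. Integrating the equation then gives
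\begin{align*}
\Big\Vert y-y(0)-\int_0^u2r\bmu\,\ed u'\Big\Vert_n\lesssim\epsilon_o\frac ur.
\end{align*}
The integral is constant on the sphere. By \eqref{eqn mu est}, it equals $2-2/r+O(\epsilon_m+\udelta_ou/r)$. Hence
\begin{align}\label{eqn y}
\Vert\ed y\Vert_{n-1}\lesssim\epsilon_o,\qquad\Big|y-\frac{2(r-1)}r\Big|\lesssim\epsilon_m+\udelta_o\frac ur.
\end{align}
These give the two estimates of $\tr\bchi'$ in c.

\subsection{Estimates of top order derivatives}

By \eqref{eqn first} and \eqref{eqn y}, we have $\tr\chi'_\ell=ay/r\equiv O_n(\epsilon_or^{-1})$. Take the trace of \eqref{eqn est chi} and multiply it by $-r^2/2$. In the variable $\vartheta$ we obtain an equation
\begin{align*}
P^{ij}\cnabla^2_{ij}\lambda\equiv O_n(\epsilon_or),\qquad\text{with }\Vert P-\cg^{-1}\Vert_n\lesssim\epsilon_o.
\end{align*}
By lemma \ref{lem elliptic}, $\lambda\in\W^{n+2,p}$ and $\Vert\ed\lambda\Vert_{n+1}\lesssim\epsilon_or$. This has three consequences.
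\begin{enumerate}[label=\roman*.]
\item
Since $\ed f=s'(\lambda)\ed\lambda$, we get $\Vert\ed f\Vert_{n+1}\lesssim\epsilon_or$.
\item
By \eqref{eqn gamma} and \eqref{eqn slashg}, $\gamma=r^2\cg+O_{n+1}(\epsilon_o)$. Thus $\Vert\cnabla\gamma\Vert_n\lesssim\epsilon_or^2$.
\item
The trace-free part of \eqref{eqn est chi} gives $\hbchi'=O_n(\epsilon_or^{-1})$. Thus $\Vert\hbchi'\Vert_n\lesssim\epsilon_or$.
\end{enumerate}
Only the torsion remains. By \eqref{eqn mu}, \eqref{eqn curl}, \eqref{eqn first}, e and iii,
\begin{align*}
\dv\bta\equiv O_n(\epsilon_or^{-3}),\qquad\curl\bta=O_n(\epsilon_or^{-3}).
\end{align*}
By ii, the coefficients of $r^2(\dv,\curl)$ differ from the round ones by $O(\epsilon_o)$ in $\W^{n,p}$. Lemma \ref{lem elliptic} gives $\Vert\bta\Vert_{n+1}\lesssim\epsilon_or^{-1}$. This completes the proof of theorem \ref{thm main}. \qed

\appendix

\section{Sobolev calculus and elliptic lemma on sphere}\label{appen}

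Since $(n-1)p>2$, we have $\W^{n-1+j,p}\subset C^j$ for $j\geq0$.

\begin{lemma}\label{lem calculus}
The following hold for vector-valued functions on $\Sph$.
\begin{enumerate}[label=\roman*.]
\item
If $m\geq n-1$ and $0\leq k\leq m\leq n+2$, then $\Vert w_1w_2\Vert_k\lesssim\Vert w_1\Vert_m\Vert w_2\Vert_k$.
\item
Let $m\in\{n,n+1\}$ and $\Vert\ed w\Vert_{m-1}\lesssim1$. Then $\Vert\Phi(w)\Vert_k\lesssim\Vert\Phi\Vert_{C^k}$ for $k\leq m$, where the $C^k$ norm is taken on the range of $w$. If $\Phi$ is of class $C^{m+2}$ on an open set, then $w\mapsto\Phi(w)$ is a $C^1$ map in $\W^{m,p}$ on the functions with range in that set.
\item
If $\Theta:\Sph\to\Sph$ and $\Vert\Theta-\mathrm{id}\Vert_{n+1}$ is small, then $\Theta$ is a diffeomorphism. For $k\leq n+1$, the norms $\Vert w\circ\Theta\Vert_k$ and $\Vert w\Vert_k$ are comparable, and so are the corresponding norms modulo constants.
\end{enumerate}
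\end{lemma}

\begin{proof}
Part i is the usual consequence of the Leibniz rule and the inequalities of H\"older and Sobolev.

The bound in ii is clear for $k=0$, and follows by induction from i and $\ed(\Phi(w))=\Phi'(w)\ed w$. Applied to $\Phi''$, it shows that $w\mapsto\Phi'(w)$ is locally Lipschitz in $\W^{m,p}$. It also shows that the Taylor remainder $\Phi(w+w_1)-\Phi(w)-\Phi'(w)w_1$ has norm $O(\Vert w_1\Vert_m^2)$. So the map is $C^1$.

In iii, $\Theta$ is $C^1$-close to the identity, which settles the first claim and the case $k=0$. By ii, the components of $\ed\Theta$ and of its pointwise inverse are bounded in $\W^{n,p}$. Now use i, the identity $\ed(w\circ\Theta)=(\ed w\circ\Theta)\,\ed\Theta$, and induction on $k$.
\end{proof}

\begin{lemma}\label{lem elliptic}
Let $P_0$ be either the round Laplacian on functions modulo constants, of order $m=2$, or the round operator $(\dv,\curl)$ on one-forms, of order $m=1$. Let $k\in\{n-1,n\}$. Let $P$ be a differential operator of order $m$ on the same objects, whose coefficients are sufficiently close to those of $P_0$ in $\W^{k,p}$. Then for $0\leq l\leq k$,
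\begin{align*}
P:\W^{l+m,p}\to\W^{l,p}/\text{constants}
\end{align*}
is an isomorphism with uniformly bounded inverse. In particular, if $w\in\W^{m,p}$ and $Pw\equiv w_1\in\W^{k,p}$, then $w\in\W^{k+m,p}$ with norm $\lesssim\Vert w_1\Vert_k$.
\end{lemma}

\begin{proof}
For $P_0$ this is the standard $L^p$ elliptic theory, since on $\Sph$ harmonic functions are constant and harmonic one-forms vanish. By lemma \ref{lem calculus}, $P-P_0$ has small operator norm for each $l\leq k$, so a Neumann series inverts $P$. The last statement follows from surjectivity for $l=k$ and injectivity for $l=0$.
\end{proof}

\end{document}
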